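# Many-body dynamical localization and exact hopping tails for any number of kicked bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evidence for dynamical localization in the kicked Lieb-Liniger gas at finite interaction rests largely on few-particle calculations. Here we prove two results for every particle number $N$. First, we derive the algebraic tail of the hopping in the associated lattice model without expanding in the kick strength. It has the form $q^{-3}(4q^2+c^2)^{-1/2}$, where $q$ is the relative momentum of an excited pair and $c$ is the coupling. For the kick operator, its total weight is fixed by Tan's contact. Second, we prove that the Floquet spectrum is pure point at any finite interaction strength, provided the kicks are weak, the effective Planck constant is a rational multiple of $4\pi$, and a flux through the ring avoids a set of small measure. The momentum distribution then stays confined for all times, and the center-of-mass momentum is exponentially localized. At the principal resonances the same holds for kicks of any strength and weak interactions.

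*Introduction*—A periodically kicked quantum rotor can stop spreading in momentum, an effect explained by a mapping to an Anderson model [1]. For one particle, localization has been proved for weak kicks [2], and at all couplings for the nearest-neighbor version of the mapped model [3]. For bosons with contact interactions, many-body dynamical localization (MBDL) was predicted from the Tonks-Girardeau limit and a low-energy theory [4], and has been observed [5]. Two-particle studies reached conflicting conclusions [6,7].

Yang *et al.* [8] and Olsen *et al.* [9] mapped the kicked Lieb-Liniger (LL) gas to an $N$-dimensional lattice. Both found numerically, for $N=3$, that weak kicks leave it localized and strong kicks do not. Building on Ref. [6], Ref. [8] also found an algebraic hopping tail whose exponent passes from 4 to 3 as the interaction grows. This tail was derived for $N=2$. For larger $N$ it was obtained from fits, which beyond $N=3$ are first order in the kick strength. To our knowledge, neither the tail nor localization has been proved at finite interaction for $N\ge3$.

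In this Letter, we prove the tail formula for all $N$. We then prove localization for all $N$ at a dense set of effective Planck constants, in the presence of a flux. The closest rigorous result is that of De Roeck *et al.* [10], who proved pure point spectrum for $N$ lattice particles in a static linear potential with bounded, decaying interactions. Like them, we use cluster decompositions to show that a spectrum is countable. The driven gas poses two further problems: the kicks produce small denominators, and the contact interaction does not decay in momentum space.

*Model*—We consider $N\ge2$ bosons on a ring of circumference $2\pi$, with interaction strength $g$, kick strength $K$ and effective Planck constant $\hbar_{\rm eff}$ as in Ref. [8]. Set $\tau=\hbar_{\rm eff}/2$, $\kappa=K/\hbar_{\rm eff}$ and $c=g/\hbar_{\rm eff}^2$. The Floquet operator is

$$U_\beta=e^{-i\beta P}e^{-i\tau H}e^{-i\kappa V},\qquad H=H_0+2c\sum_{i<j}\delta(x_i-x_j),\tag{1}$$

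where $H_0=-\sum_j\partial_j^2$, $V=\sum_j\cos x_j$, and $P=-i\sum_j\partial_j$ is the center-of-mass (c.m.) momentum. The parameter $\beta\in[0,2\pi]$ describes a flux or, equivalently, a kicking lattice that moves by $\beta$ per period. Reference [8] has $\beta=0$.

For $c>0$, the eigenstates $|\mathcal I\rangle$ of $H$ are Bethe states with quantum numbers $I_1<\dots<I_N$, quasimomenta $k_j$ and eigenvalue $E_{\mathcal I}=\sum_jk_j^2$ [11]. In this basis, the eigenvalue problem at eigenphase $\theta$ becomes a lattice model. Its on-site terms are $\tan[(\tau E_{\mathcal I}+\beta P_{\mathcal I}-\theta)/2]$ and its hopping is $W_{\mathcal{II}'}=\langle\mathcal I|\tan(\kappa V/2)|\mathcal I'\rangle$ [8].

*Structure of the mapped model*—We treat $f(V)$ for any $f$ analytic near $[-N,N]$. This includes the kick $e^{-i\kappa V}$ at every strength, and $W$ whenever the tangent is bounded. The values of $\tau$ and $\beta$ play no role.

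Fix the quantum numbers of a Bethe state $\psi$. Let $\phi$ run along a branch of two-particle excitations: $I_2,\dots,I_{N-1}$ and $Q=I_1+I_N$ are fixed, while $q=(k_N-k_1)/2\to\infty$. Let $\chi$ be the normalized $(N-2)$-particle Bethe state with quantum numbers $I_2,\dots,I_{N-1}$, with $\chi=1$ for $N=2$.

**Theorem 1.** *There is $s>0$ such that, uniformly in $c\ge c_0$ for any fixed $c_0>0$,*

$$\langle\phi|f(V)|\psi\rangle=\frac{\mathcal A_{Q\chi}+O(1/q)}{q^3\sqrt{4q^2+c^2}}+O(e^{-sq}),\tag{2}$$

$$\mathcal A_{Q\chi}=-\frac{c\sqrt{N(N-1)}}{\pi}\int dx\,d^{N-2}y\;e^{-iQx}\cos x\;\overline{\chi(y)}\,\big[f'(V)\psi\big](x,x,y).\tag{3}$$

*For every Bethe state $\phi$ of large energy, $|\langle\phi|f(V)|\psi\rangle|\le CE_\phi^{-2}$. For $f(V)=e^{-i\kappa V}$ and every $\kappa$,*

$$\sum_{Q,\chi}|\mathcal A_{Q\chi}|^2=\frac{\kappa^2}{\pi}\,c^2\frac{dE_\psi}{dc},\qquad \frac{dE_\psi}{dc}>0.\tag{4}$$

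*For $f(V)=\tan(\kappa V/2)$, the sum is at least one quarter of this value.*

All proofs are in the Supplementary Materials. The factor $c^2dE_\psi/dc$ is Tan's contact up to normalization. Its positivity shows that every Bethe state has branches with a nonzero tail. On each such branch, the leading term of Eq. (2) has the local exponent

$$\lambda=3+\frac{4q^2}{4q^2+c^2}.\tag{5}$$

The crossover of Ref. [8] therefore occurs at $q=c/2$ for every $N$ and $K$. At any finite $c$ the asymptotic exponent is 4.

The amplitude (3) is $O(c)$ at weak coupling and bounded at strong coupling. At fixed $q$ the algebraic term thus vanishes in both limits, which accounts for its nonmonotonic strength. The contact is known to control the tails of the momentum distribution [12] and of the linear response [13]. Equations (2)–(4) give the corresponding statement for individual matrix elements, to all orders in $K$.

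*Localization for any particle number*—We now take $\hbar_{\rm eff}/4\pi$ rational. At $\beta=0$ this is the quantum resonance, where even a single rotor generally spreads [14]. The flux removes the resonance, as in the Maryland model [15].

**Theorem 2.** *Fix $N\ge2$ and consider either of the following regimes.*

*(i) $\hbar_{\rm eff}/4\pi$ is rational, $g\in\mathbb R$ is arbitrary, and $|K|$ is sufficiently small.*

*(ii) $\hbar_{\rm eff}/2\pi$ is a positive integer, $K$ is arbitrary, and $|g|$ is sufficiently small.*

*For all $\beta$ outside an exceptional set, there are unitaries $B$ and $A_\infty$ such that*

$$U_\beta=B\,e^{-i\beta P}A_\infty B^\dagger,\qquad [A_\infty,P]=0,\tag{6}$$

*and $A_\infty$ has countable spectrum. In particular, $U_\beta$ has a complete set of normalizable eigenstates. Moreover,*

$$\sup_{t\in\mathbb Z}\big\|1_{P=p'}\,U_\beta^t\,1_{P=p}\big\|\le Ce^{-|p-p'|},\tag{7}$$

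*and for every initial state the momentum distribution $n_t(m)$ satisfies*

$$\lim_{M\to\infty}\ \sup_{t\in\mathbb Z}\sum_{|m|>M}n_t(m)=0.\tag{8}$$

*In regime (i), the exceptional set has measure at most $C|K|^\nu$ for some $\nu>0$. In regime (ii), its measure tends to zero as $g\to0$.*

In these regimes, Eq. (7) proves the localization of the c.m. momentum anticipated in Ref. [8]. Equation (8) shows that the relative momenta are confined as well, despite the algebraic hopping. More can be said when the gas starts in its ground state $|0\rangle$.

**Corollary.** *In regime (i), for all but countably many $g>0$, sufficiently small $|K|$ and nonexceptional $\beta$,*

$$\inf_{t\in\mathbb Z}|\langle0|U_\beta^t|0\rangle|^2\ge1-C|K|.\tag{9}$$

*Origin of the localization*—The proof of Theorem 2 does not use the Bethe ansatz. It has three steps.

First, although $\delta(x_i-x_j)$ has infinite range in momentum space, its effect over one period is short ranged. Two bosons with very different momenta acquire only a constant phase, up to a power-law error. The propagator therefore factorizes when groups of particles separate in momentum.

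Second, such an operator has countable spectrum if it conserves the momentum of each separated group. Its eigenvalues accumulate only at the eigenvalues of separated groups. We bound the rate of accumulation by a power law, which implies that few values of $\beta$ bring two sectors of $P$ into resonance.

Third, a Kolmogorov-Arnold-Moser (KAM) iteration removes all terms that change $P$. The generators remain sums over separated groups, so no momentum is exchanged between distant groups. The second step therefore applies at every stage. Limits at infinity play a similar role in the KAM theory of Eliasson and Kuksin [16].

*Discussions*—We have obtained the hopping tail and its crossover for every $N$, and proved MBDL for every $N$ and every finite interaction strength in regime (i). The proof assumes no randomness of the on-site terms and uses no momentum cutoff.

Theorem 2 has three limitations. Its thresholds depend on $N$ and on the other fixed parameters, so it says nothing about the thermodynamic limit. It does not cover irrational $\hbar_{\rm eff}/4\pi$ or zero flux, the setting of the simulations in Refs. [8,9]. Finally, Eq. (8) confines the probability but does not bound the mean energy of the relative motion. These questions are not settled here.

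---

# Supplementary Materials

## S1. The off-diagonal term for arbitrary $N$

### A. Bethe states

We use the following standard facts for $c>0$ [11,17,18]. The numbers $I_j\in\mathbb Z+\frac{N-1}{2}$ determine the quasimomenta through

$$2\pi k_j+2\sum_l\arctan\frac{k_j-k_l}{c}=2\pi I_j .\tag{S1}$$

Hence $|k_j-I_j|<N/2$ and $\sum_j k_j=\sum_j I_j$. The Jacobian $G$ of the left side has off-diagonal entries $-2c/[c^2+(k_j-k_l)^2]$ and row sums $2\pi$, so $G\ge2\pi$.

For $x_1\le\dots\le x_N\le x_1+2\pi$, the normalized eigenfunction is

$$\psi=\sum_{\sigma\in S_N}a_\sigma e^{ik_\sigma\cdot x},\qquad a_\sigma=\mathcal N\,{\rm sgn}\,\sigma\prod_{i<j}\frac{k_{\sigma j}-k_{\sigma i}-ic}{|k_{\sigma j}-k_{\sigma i}-ic|},\tag{S2}$$

where $k_\sigma=(k_{\sigma1},\dots,k_{\sigma N})$ and $\mathcal N=(N!\det G)^{-1/2}$. These states form an orthonormal basis of the bosonic space. Equation (S2) also fixes the phases in Theorem 1.

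Let $D=\partial_2-\partial_1$ and $\Delta_\sigma=k_{\sigma2}-k_{\sigma1}$. Let $\sigma'$ be $\sigma$ with its first two entries exchanged. The cusp condition $D\psi=c\psi$ on the contact plane $x_2=x_1^+$ reads

$$\tilde a_\sigma:=\frac c2(a_\sigma+a_{\sigma'})=\frac i2\Delta_\sigma(a_\sigma-a_{\sigma'}).\tag{S3}$$

For fixed quantum numbers, it follows that $|\tilde a_\sigma|\le C\min(c,1)$. On the plane, $c\psi=\sum_\sigma\tilde a_\sigma e^{ik_\sigma\cdot x}$. This function and its tangential derivatives are therefore bounded uniformly in $c$.

### B. Reduction to the contact plane

Write $\Phi=f(V)=\sum_{m\in\mathbb Z^N}\Phi_me^{im\cdot x}$. The coefficients are symmetric under permutations and decay exponentially. Therefore

$$\Phi\psi=\sum_m\Phi_mu_m,\qquad u_m=\sum_\sigma a_\sigma e^{i(k+m)_\sigma\cdot x}.$$

Since $m$ is an integer vector, $u_m$ obeys the same periodicity condition as $\psi$. It extends to a continuous symmetric function on the torus. Inside each sector, $H_0u_m=|k+m|^2u_m$. On the plane, Eq. (S3) gives

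$$(D-c)u_m=i\sum_\sigma a_\sigma(m_{\sigma2}-m_{\sigma1})e^{i(k+m)_\sigma\cdot x}.$$

Let $\phi$ be any Bethe state of large energy $E$, and let $\int_{\rm c}$ denote integration over the points $(x,x,y)$. Green's formula gives

$$(E-|k+m|^2)\langle\phi|u_m\rangle=-N(N-1)\int_{\rm c}\bar\phi\,(D-c)u_m .$$

We use this for $|m|\le\sqrt E/2$, where $|k+m|^2\le E/2$. The remaining terms contribute $O(e^{-s\sqrt E})$ for some $s>0$. Put $\mathcal J(p)=\int_{\rm c}\bar\phi\,e^{ip\cdot x}$ and relabel $m_\sigma$ as $m$. Up to the exponential error,

$$\langle\phi|\Phi|\psi\rangle=-iN(N-1)\sum_{\sigma,m}a_\sigma\Phi_m\frac{(m_2-m_1)\,\mathcal J(k_\sigma+m)}{E-|k_\sigma+m|^2}.$$

The function $\mathcal J(p)$ depends on $p_1,p_2$ only through their sum. We average over $m_1\leftrightarrow m_2$, using

$$|k_\sigma+m|^2-|k_{\sigma'}+m|^2=2\Delta_\sigma(m_2-m_1).$$

We then average over $\sigma\leftrightarrow\sigma'$ and use Eq. (S3). The sum becomes

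$$-N(N-1)\sum_{\sigma,m}\frac{\tilde a_\sigma\,(m_2-m_1)^2\Phi_m\,\mathcal J(k_\sigma+m)}{(E-|k_\sigma+m|^2)(E-|k_{\sigma'}+m|^2)}.$$

The inverse denominator is $E^{-2}+O\big((1+|m|^2)E^{-3}\big)$. Also, $-(m_2-m_1)^2\Phi_m$ is the Fourier coefficient of $D^2\Phi$. Hence, uniformly in $c>0$,

$$\langle\phi|\Phi|\psi\rangle=\frac{N(N-1)}{E^2}\int_{\rm c}\bar\phi\;c\psi\,D^2\Phi+O\Big(E^{-3}\sup_{x_1=x_2}|\phi|\Big)+O(e^{-s\sqrt E}).\tag{S4}$$

Since $\phi$ and $c\psi$ are bounded on the plane, this proves the bound $CE^{-2}$. On the plane $DV=0$, so $D^2\Phi=-2\cos x\,f'(V)$ there.

### C. Two-particle excitations

In this subsection $k_j$ and $a_\sigma$ refer to the state $\phi$ of Theorem 1. We have $k_1=-q+O(1)$, $k_N=q+O(1)$ and $E=2q^2+O(1)$. We call $k_1,k_N$ fast and the other quasimomenta slow.

The inequality $c/(c^2+q^2)\le1/(2q)$ holds for all $c$. It shows that the two fast terms in Eq. (S1) for a slow $k_j$ cancel up to $O(1/q)$. Since the Jacobian of the $(N-2)$-particle equations is at least $2\pi$, the slow quasimomenta equal those of $\chi$ up to $O(1/q)$. Consequently $k_1+k_N=Q+O(1/q)$. For $c\ge c_0$ and slow $k_j$, the same inequality gives

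$$\frac{\mathcal N_\phi}{\mathcal N_\chi}=\frac{1+O(1/q)}{2\pi\sqrt{N(N-1)}},\qquad\prod_{l=1,N}\frac{k_j-k_l-ic}{|k_j-k_l-ic|}=-1+O(1/q).\tag{S5}$$

On the plane, the terms $\sigma$ and $\sigma'$ combine with a coefficient of modulus

$$|a_\sigma+a_{\sigma'}|=\frac{2\mathcal N_\phi|\Delta_\sigma|}{\sqrt{\Delta_\sigma^2+c^2}}\le2\mathcal N_\phi\,\xi,\qquad\xi=\frac{2q}{\sqrt{4q^2+c^2}}.$$

The second term of Eq. (S4) is therefore $O(\xi q^{-6})$.

In the integral of Eq. (S4), consider a term in which a fast quasimomentum multiplies some $y_j$. One integration by parts in $y_j$, within the ordered sector, bounds it by $O(\xi/q)$.

The remaining terms have $\{\sigma1,\sigma2\}=\{1,N\}$. The sign $(-1)^{N-2}$ from Eq. (S5) cancels the sign from moving the index $N$ to the second position. These terms sum to

$$\frac{\xi}{\pi\sqrt{N(N-1)}}\big[e^{iQx}\chi(y)+O(1/q)\big].$$

Substitution into Eq. (S4) gives Eqs. (2) and (3).

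### D. The sum rule

The functions $e^{iQx}\chi(y)/\sqrt{2\pi}$ form an orthonormal basis of the functions symmetric in $y$. Parseval's identity gives

$$\sum_{Q,\chi}|\mathcal A_{Q\chi}|^2=\frac{2c^2N(N-1)}{\pi}\int_{\rm c}\cos^2x\,|f'(V)|^2|\psi|^2 .$$

For the kick $|f'|=|\kappa|$, and for the tangent $|f'|\ge|\kappa|/2$. Once $|f'|$ is replaced by this constant, translation invariance of $|\psi|^2$ replaces $\cos^2x$ by $1/2$. The Hellmann-Feynman theorem gives $dE_\psi/dc=N(N-1)\int_{\rm c}|\psi|^2$.

This integral is positive. Otherwise $\psi$ and $D\psi=c\psi$ would both vanish on the plane, and the analytic solution (S2) of $H_0\psi=E_\psi\psi$ would vanish identically. This proves Theorem 1. ∎

## S2. Cluster structure in momentum space

### A. The operator algebra

Let $\ell$ be the denominator of $\tau/2\pi$. We work with distinguishable particles on the momentum lattice $\mathbb Z^N$ and restrict to bosons at the end. The construction combines approximation norms [19] with limits at infinity [20].

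The *$R$-pattern* of $n\in\mathbb Z^N$ consists of the residues $n_j\bmod\ell$ and the differences $n_i-n_j$, where any difference of modulus greater than $2R$ is replaced by the symbol $\infty$. Let $\mathcal C_R$ be the space of operators whose elements $X(n+d,n)$ vanish for $|d|_\infty>R$ and depend on $n$ only through its $R$-pattern.

For fixed $d$ with $|d|_\infty\le R'$, the $(R+R')$-pattern of $n$ determines the $R$-pattern of $n+d$. Hence $\mathcal C_R\mathcal C_{R'}\subset\mathcal C_{R+R'}$ and $\mathcal C_R^\dagger\subset\mathcal C_{2R}$.

Let $d_R(X)$ be the distance in operator norm from $X$ to $\mathcal C_R$. Let $\mathfrak B$ be the Banach space with norm

$$\|X\|_*=\|X\|+\sup_{R\ge0}(1+R)^{1/16}d_R(X).$$

It is closed under adjoints. Multiplying approximants gives $d_{2R}(XY)\le d_R(X)\|Y\|+2\|X\|d_R(Y)$. For a unitary $A$, rescaling an approximant to norm at most one gives $d_{tR}(A^t)\le2t\,d_R(A)$ for $t\ge1$. Thus

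$$\|XY\|_*\le C\|X\|_*\|Y\|_*,\qquad\|A^t\|_*\le C(1+|t|)^2\|A\|_*\quad(t\in\mathbb Z).\tag{S6}$$

Let $\mathfrak p$ be a partition of the particles into blocks. Let $T$ add $j\ell$ to each momentum in the $j$th block. The *cluster limit* $X^{\mathfrak p}$ is the strong limit of $T^{-s}XT^s$ as $s\to\infty$. For $X\in\mathcal C_R$, it is obtained by setting all differences between blocks to $\infty$ in the pattern, and it again lies in $\mathcal C_R$.

By approximation, $X\mapsto X^{\mathfrak p}$ is a $*$-homomorphism of $\mathfrak B$ that increases neither norm. Two successive limits give the limit for the common refinement. Also, $X^{\mathfrak p}$ commutes with adding $\ell$ to all momenta of one block.

Write $P_\alpha$ for the total momentum of a block $\alpha$, and $\bar\alpha$ for its complement. We use three properties of elements of $\mathfrak B$.

- A unitary $A$ is *conserving* if $A^{\mathfrak p}$ commutes with every $P_\alpha$, $\alpha\in\mathfrak p$, for every partition, including the one with a single block.
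- A unitary $A$ is *factorizing* if every two-block limit has the form $A_\alpha\otimes A_{\bar\alpha}$ with unitary factors.
- An operator $X$ is *additive* if every two-block limit has the form $X_\alpha\otimes1+1\otimes X_{\bar\alpha}$.

Additivity is preserved by linear combinations, commutators, limits in $\mathfrak B$, and conjugation by factorizing unitaries.

### B. The Lieb-Liniger propagator

Let $\mathsf E_{ij}$ exchange particles $i$ and $j$, and define

$$v_{ij}=2c\,\delta(x_i-x_j)-\frac c\pi(1+\mathsf E_{ij}),\qquad\tilde H=H_0+\sum_{i<j}v_{ij}.$$

On bosons, $\tilde H=H-cN(N-1)/\pi$. Replacing $H$ by $\tilde H$ therefore changes $U_\beta$ only by a phase.

The operator $v_{ij}$ preserves $n_i+n_j$ and all other momenta. It acts on $r=n_i-n_j$ within one parity class, with kernel

$$v_{ij}(r',r)=\frac c\pi\,(1-\delta_{r',r}-\delta_{r',-r}).\tag{S7}$$

The subtraction removes all energy-conserving elements with $r\ne0$. Let $v_{ij}^R$ be this kernel restricted to $|r|,|r'|\le R$, and let $\tilde H_R=H_0+\sum_{i<j}v_{ij}^R$.

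**Lemma 1.** *For fixed $\tau>0$, $c$ in a bounded set and $R\ge1$,*

$$\|e^{-i\tau\tilde H}-e^{-i\tau\tilde H_R}\|\le C|c|R^{-1/8},\qquad\|e^{-i\tau\tilde H}-e^{-i\tau H_0}\|\le C|c|.\tag{S8}$$

*If $\tau/2\pi$ is rational, then $\Omega=e^{i\tau H_0}e^{-i\tau\tilde H}$ satisfies $\|\Omega-1\|_*\le C|c|$. Moreover,*

$$(e^{-i\tau\tilde H})^{\mathfrak p}=\bigotimes_{\alpha\in\mathfrak p}e^{-i\tau\tilde H_\alpha},$$

*where $\tilde H_\alpha$ is the Hamiltonian of block $\alpha$ alone. In particular, $e^{-i\tau\tilde H}$ is conserving and factorizing.*

*Proof.* We use a smoothing estimate of Kato-Bourgain type [21]. Let $z=E+i\eta$ with $\eta\ge1$. Define

$$\Lambda=|H_0-z|^{-3/8},\qquad w_R=\Lambda\sum_{i<j}v_{ij}^R\,\Lambda\qquad(R\le\infty).$$

On each subspace on which Eq. (S7) acts, $\Lambda$ is multiplication by $\Lambda_r=|r^2/2-E'-i\eta|^{-3/8}$ for some real $E'$. For $y\ge1$, at most $C\sqrt y$ integers satisfy $|r^2/2-E'|\le y$. Summing over dyadic $y$ gives, uniformly in $E'$ and $\eta$,

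$$\sum_r\Lambda_r^2\le C,\qquad\sum_{|r^2/2-E'|\ge R/2}\Lambda_r^2\le CR^{-1/4}.$$

A nonzero element of $v_{ij}-v_{ij}^R$ has $|r|\ne|r'|$, equal parity and $\max(|r|,|r'|)>R$. Hence $|r^2-r'^2|/2\ge R$, and at least one of $r,r'$ occurs in the second sum. The Hilbert-Schmidt bound on each subspace gives

$$\|w_R\|\le C|c|,\qquad\|w_\infty-w_R\|\le C|c|R^{-1/8}.$$

Put $\Gamma=\Lambda^{-2}(H_0-z)^{-1}$, so that $\|\Gamma\|\le\eta^{-1/4}$. Fix $\eta$ so large that $\|\Gamma w_R\|\le1/2$ for all $E$ and $R$. The resolvent of the form sum is then

$$(\tilde H_R-z)^{-1}=(H_0-z)^{-1}-\Lambda\Gamma\,w_R(1+\Gamma w_R)^{-1}\Gamma\Lambda .$$

Therefore

$$\big|\langle u|(\tilde H-z)^{-1}-(\tilde H_R-z)^{-1}|u'\rangle\big|\le C|c|R^{-1/8}\,\big\||H_0-z|^{-5/8}u\big\|\,\big\||H_0-z|^{-5/8}u'\big\|.$$

The spectral theorem gives $\int dE\,\||H_0-z|^{-5/8}u\|^2\le C\|u\|^2$. We multiply the resolvent difference by $e^{-i\tau z}/2\pi i$ and integrate over $E$, which inverts the Laplace transform. The Cauchy-Schwarz inequality gives the first bound in Eq. (S8). Comparing with $H_0$ instead gives the second.

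Now let $\tau/2\pi$ be rational, so that $e^{\pm i\tau H_0}\in\mathcal C_0$. The operator $e^{itH_0}v_{ij}^Re^{-itH_0}$ has the kernel of $v_{ij}^R$ multiplied by $e^{it(r'^2-r^2)/2}$. It lies in $\mathcal C_R$ and has norm at most $C|c|R$.

The $j$th Dyson term of $e^{i\tau H_0}e^{-i\tau\tilde H_R}$ thus lies in $\mathcal C_{jR}$ and has norm at most $(C|c|R)^j/j!$. For large $C'$, the terms with $j>C'R$ sum to at most $C|c|e^{-R}$. Together with Eq. (S8), this gives $d_{C'R^2}(\Omega)\le C|c|R^{-1/8}$, and hence the bound on $\|\Omega-1\|_*$.

Finally, a cluster limit deletes exactly those $v_{ij}^R$ that join different blocks. Summing the Dyson series and letting $R\to\infty$ gives the product formula. ∎

### C. Spectrum of a conserving unitary

Distances on the unit circle are measured as angles. Define the *threshold set* $\Theta_{\mathfrak p}$ as the union of ${\rm spec}\,A^{\mathfrak p'}$ over all strict refinements $\mathfrak p'$ of $\mathfrak p$.

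A *sector* is a joint eigenspace of the $P_\alpha$, $\alpha\in\mathfrak p$. By invariance under block shifts, $A^{\mathfrak p}$ has at most $(N\ell)^N$ inequivalent restrictions to sectors. The next lemma is a quantitative form of the cluster argument of Refs. [10,22].

**Lemma 2.** *Let $A$ be conserving with $\|A\|_*\le M$, and let $0<d\le1$. In each sector, the spectral subspace of $A^{\mathfrak p}$ at distance at least $d$ from $\Theta_{\mathfrak p}$ has dimension at most $Cd^{-L}$, where $L=64N$ and $C=C(N,M)$. In particular, ${\rm spec}\,A$ is countable.*

*Proof.* For the partition into single particles, the sectors are one-dimensional. For any other partition, choose a smooth real function $h$ on the circle that vanishes on $\Theta_{\mathfrak p}$, equals one at distance at least $d$, and has $\|h\|_{C^4}\le Cd^{-4}$.

Put $Y=h(A^{\mathfrak p})$. Its Fourier series and Eq. (S6) give $\|Y\|_*\le Cd^{-4}$. Also $Y^{\mathfrak p}=Y$, and $Y^{\mathfrak p'}=h(A^{\mathfrak p'})=0$ for every strict refinement. Choose $Y_R=Y_R^{\mathfrak p}\in\mathcal C_R$ with

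$$\|Y-Y_R\|\le\varepsilon:=Cd^{-4}R^{-1/16}.$$

Then $\|Y_R^{\mathfrak p'}\|\le\varepsilon$ for every strict refinement.

Let $\mathcal O$ be the set of $n$ in which the momenta of some block have diameter greater than $2NR$. Such a block splits across a gap greater than $2R$. For the resulting refinement, $Y_R|n\rangle=Y_R^{\mathfrak p'}|n\rangle$. There are at most $2^N$ possible splits, and dividing $\mathcal O$ accordingly gives

$$\|Y1_{\mathcal O}\|\le2^{N+1}\varepsilon .$$

This is at most $1/2$ for $R=C'd^{-64}$.

A vector $u$ in the spectral subspace satisfies $u=Yu$, so $\|1_{\mathcal O}u\|\le\|u\|/2$. Restriction to the complement of $\mathcal O$ is therefore injective on this subspace. In one sector, that complement has at most $(CR)^N$ points. This proves the dimension bound. Countability follows by induction from finer to coarser partitions. ∎

### D. Measure of the resonant fluxes

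**Lemma 3.** *Let $A(\beta)$ be a family of conserving unitaries on an interval $J\subset[0,2\pi]$, continuously differentiable in operator norm. Suppose $\|A\|_*\le M$ and $\|\partial_\beta A\|\le1/4$. There are $b=b(N)>0$ and $C=C(N,\ell,M)$ such that, for all integers $m\ne0$ and $0<\delta\le1$,*

$$\big|\{\beta\in J:\ {\rm dist}\big(1,\ e^{im\beta}\,\overline{{\rm spec}\,A}\cdot{\rm spec}\,A\big)\le\delta\}\big|\le C\delta^b.\tag{S9}$$

*The bar denotes complex conjugation.*

*Proof.* The product set in Eq. (S9) is the spectrum of $Z=e^{im\beta}\bar A\otimes A$, where $\bar A$ is the entrywise conjugate. This is a conserving unitary for $2N$ particles, with $\|Z\|_*\le CM^2$. For each partition of these particles,

$$\|-i(Z^{\mathfrak p})^\dagger\partial_\beta Z^{\mathfrak p}-m\|\le1/2 .$$

All spectra thus move with speed at most $3|m|/2$. By the Hellmann-Feynman formula, the ordered discrete eigenphases in a sector move monotonically, with speed at least $|m|/2$.

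Let $\mu_{\mathfrak p}(\delta)$ be the measure of the set where ${\rm dist}(1,{\rm spec}\,Z^{\mathfrak p})\le\delta$. Take $\delta\le d\le1/10$, and cut $J$ into at most $C|m|/d$ intervals of length at most $d/(3|m|)$. Within each interval, spectra move by at most $d/2$.

The intervals on which ${\rm dist}(1,\Theta_{\mathfrak p})\le4d$ throughout have total length at most $\sum_{\mathfrak p'}\mu_{\mathfrak p'}(4d)$, summed over strict refinements.

On every other interval, this distance stays above $3d$. An eigenphase that comes within $\delta$ of zero there stays within $2d$ of zero on the whole interval. By Lemma 2 there are at most $Cd^{-L}$ such eigenphases in the finitely many inequivalent sectors, now with $L=128N$. Each lies in $[-\delta,\delta]$ for a set of $\beta$ of length at most $4\delta/|m|$. Hence

$$\mu_{\mathfrak p}(\delta)\le\sum_{\mathfrak p'}\mu_{\mathfrak p'}(4d)+C\delta\,d^{-L-1}.$$

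For small $\delta$, choose $d=\delta^{1/(2L+2)}$ and induct from the finest partition, where the sum is empty. Larger $\delta$ are covered by increasing $C$. ∎

## S3. Construction of the Floquet eigenstates

### A. The KAM iteration

Let $X_m$ be the part of $X$ that raises $P$ by $m$. Taking this part preserves $\mathcal C_R$, commutes with cluster limits, and preserves additivity. For continuously differentiable families on $J$, define

$$[X]=\sup_{\beta\in J}\big(\|X\|_*+\|\partial_\beta X\|\big),\qquad|X|_\rho=\sum_me^{\rho|m|}[X_m].$$

Both norms are submultiplicative up to a constant independent of $\rho$.

**Proposition.** *Let $A$ be a conserving, factorizing unitary independent of $\beta$. Let $F(\beta)$ be Hermitian and additive, with $\epsilon=|F|_2$ sufficiently small. Outside a subset of $J$ of measure at most $C\epsilon^{b/32}$,*

$$e^{-i\beta P}Ae^{iF}=B\,e^{-i\beta P}A_\infty B^\dagger .$$

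*Here $A_\infty$ is conserving, $B$ is unitary, $[A_\infty-A]\le C\epsilon$ and $|B-1|_1\le\epsilon^{1/2}$. The constants depend only on $N$, $\ell$ and $\|A\|_*$. If $A$ and $F$ commute with particle permutations, so do $A_\infty$ and $B$.*

*Proof.* Set

$$\gamma=\epsilon^{b/32},\qquad\rho_k=1+2^{-k},\qquad\delta_{k,m}=(\gamma2^{-k}m^{-2})^{1/b}.$$

We construct $A^{(k)}$ and $F^{(k)}$ for *all* $\beta\in J$, starting from $A$ and $F$. The induction hypotheses are:

- $A^{(k)}$ is conserving and factorizing, and $[A^{(k)}-A^{(0)}]\le1/4$.
- $F^{(k)}$ is Hermitian and additive, and $\epsilon_k:=|F^{(k)}|_{\rho_k}\le\epsilon^{1+k/4}$.

We omit the superscript $k$ within one step.

*The generator.* Define $\mathcal TX=A^\dagger e^{i\beta P}Xe^{-i\beta P}A$. Since $\mathcal T^tF_m=e^{imt\beta}A^{-t}F_mA^t$, Eq. (S6) gives

$$[\mathcal T^tF_m]\le C|m|(1+|t|)^5[F_m]\qquad(m\ne0).$$

Fix a smooth, real, even function $\zeta$ that vanishes near zero and equals one outside $[-1,1]$. On the circle $|\theta|\le\pi$, expand

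$$\frac{\zeta(\theta/\delta)}{e^{i\theta}-1}=\sum_{t\in\mathbb Z}h_t(\delta)e^{it\theta}.$$

The coefficients $h_t$ are real. Seven integrations by parts give $\sum_t(1+|t|)^5|h_t(\delta)|\le C\delta^{-8}$. Define

$$S=\sum_{m\ne0}\sum_{t\in\mathbb Z}h_t(\delta_{k,m})\,\mathcal T^tF_m .$$

This operator is Hermitian. It is additive because $A$ is factorizing. Its size is bounded by

$$|S|_{\rho_{k+1}}\le C\epsilon_k\sup_{m\ne0}|m|\,\delta_{k,m}^{-8}\,e^{-2^{-k-1}|m|}\le C^{k+1}\epsilon^{-1/4}\epsilon_k.\tag{S10}$$

*The next iterate.* Recall that $F_0$ is the part of $F$ that conserves $P$. Put

$$A^{(k+1)}=Ae^{iF_0},\qquad e^{iF^{(k+1)}}=e^{-iF_0}e^{-i(S+F-F_0)}e^{iF}e^{iS},\tag{S11}$$

with the logarithm taken near the identity.

A two-block limit of $F_0$ is $(F_\alpha)_0\otimes1+1\otimes(F_{\bar\alpha})_0$. It conserves $P_\alpha$ and $P_{\bar\alpha}$ separately, and further cluster limits retain this property. Hence $e^{iF_0}$ and $A^{(k+1)}$ are conserving and factorizing.

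The four exponents in Eq. (S11) sum to zero. By the Baker-Campbell-Hausdorff formula, $F^{(k+1)}$ is a convergent series of commutators of additive operators. It is therefore additive, and

$$\epsilon_{k+1}\le C^{k+1}\epsilon^{-1/2}\epsilon_k^2\le(C\epsilon^{1/4})^{k+1}\epsilon^{1+(k+1)/4}.$$

Also $[A^{(k+1)}-A^{(k)}]\le C\epsilon_k$. For small $\epsilon$, these bounds close the induction.

*The conjugation.* At step $k$, exclude the sets (S9) for $A^{(k)}$ with $\delta=\delta_{k,m}$, for all $m\ne0$. By Lemma 3, the total excluded measure is at most

$$C\gamma\sum_{k\ge0}\sum_{m\ne0}2^{-k}m^{-2}\le C'\gamma .$$

For the remaining $\beta$, the cutoff $\zeta(\theta/\delta_{k,m})$ equals one on $e^{im\beta}\,\overline{{\rm spec}\,A}\cdot{\rm spec}\,A$. By Lemma 2, $A$ has a basis of eigenvectors. Taking matrix elements in this basis gives $\mathcal TS-S=F-F_0$. Thus

$$e^{-iS}\,e^{-i\beta P}Ae^{iF}\,e^{iS}=e^{-i\beta P}A\,e^{-i\mathcal TS}e^{iF}e^{iS}=e^{-i\beta P}A^{(k+1)}e^{iF^{(k+1)}}.$$

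Equation (S10) gives $\sum_k|S^{(k)}|_1\le C\epsilon^{3/4}$. The product $B=e^{iS^{(0)}}e^{iS^{(1)}}\cdots$ therefore converges and satisfies the stated bound. The $A^{(k)}$ converge in $\mathfrak B$ to a conserving unitary $A_\infty$, and $F^{(k)}\to0$. Every operation used respects permutation symmetry. ∎

### B. Proof of Theorem 2

In regime (i), apply the Proposition with $A=e^{-i\tau\tilde H}$ and $F=-\kappa V$. Lemma 1 supplies the hypotheses on $A$. The operator $V$ is additive and lies in $\mathcal C_1$, and it changes $P$ by $\pm1$. Hence $\epsilon\le C|K|$.

In regime (ii), $\tau\in\pi\mathbb Z$, so $e^{-i\tau H_0}=e^{-i\tau P}$. After shifting $\beta$ by $\tau$, the Floquet operator is $e^{-i\beta P}\Omega e^{-i\kappa V}$ up to a phase. Restrict $\beta$ to $J=[\beta_0,2\pi-\beta_0]$ with $\beta_0>0$, and define

$$S_\pm=-\frac{\kappa}{2\sin(\beta/2)}\sum_j\sin(x_j\pm\beta/2).$$

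Then $e^{i\beta P}S_-e^{-i\beta P}=S_+=S_--\kappa V$, so

$$e^{-iS_-}\big(e^{-i\beta P}\Omega e^{-i\kappa V}\big)e^{iS_-}=e^{-i\beta P}e^{iF},\qquad F=-i\,e^{-iS_+}(\log\Omega)\,e^{iS_+}.$$

For small $c$, every two-block limit of $\Omega$ is a product of two unitaries close to the identity. Hence $\log\Omega$ is additive. Since $e^{iS_+}$ is factorizing, $F$ is additive too. Lemma 1 gives $|F|_2\le C(\kappa,\beta_0)|c|$.

We apply the Proposition with $A=1$ and absorb $e^{iS_-}$ into $B$. The excluded measure is at most $2\beta_0+C(\kappa,\beta_0)|c|^{b/32}$. It is made arbitrarily small by choosing first $\beta_0$ and then $c$.

In both regimes, restriction to bosons gives Eq. (6). By Lemma 2, $A_\infty$ has countable spectrum. It therefore has a basis of eigenvectors shared with $P$, and $B$ maps these to a basis of eigenvectors of $U_\beta$.

Since $|B|_1<\infty$, both $e^{\pm P}Be^{\mp P}$ and $e^{\pm P}B^\dagger e^{\mp P}$ are bounded. Thus $\|e^{\pm P}U_\beta^te^{\mp P}\|\le C$ for all $t$, which gives Eq. (7).

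Any state can be approximated by a finite sum of Floquet eigenstates, with an error that does not change in time. Its orbit is therefore relatively compact. The projections onto $\max_j|n_j|>M$ tend to zero uniformly on such a set, which gives Eq. (8). ∎

### C. Survival of the ground state

Let $A=e^{-i\tau\tilde H}$ and $\tilde E_0=E_0-cN(N-1)/\pi$. We show that, for all but countably many $c>0$, $e^{-i\tau\tilde E_0}$ is a simple isolated eigenvalue of $A$ in the bosonic sector $P=0$.

The Hamiltonians involved form analytic families with compact resolvent. Their eigenvalues therefore form countably many real-analytic branches in $c$ [23]. A nonconstant difference of two branches lies in $(2\pi/\tau)\mathbb Z$ for only countably many $c$. It suffices to check that the relevant differences are nonconstant.

By Lemmas 1 and 2, every threshold of $A$ has the form $e^{-i\tau\mathcal E}$, where $\mathcal E$ is an eigenvalue of $\sum_{\alpha\in\mathfrak p}\tilde H_\alpha$ for a partition with at least two blocks. We have $v_{ij}\ge-2c/\pi$, and at least one pair is missing from this sum. Hence

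$$\mathcal E-\tilde E_0\ge2c/\pi-E_0 .$$

This diverges as $c\to\infty$, because $E_0$ is bounded.

Next consider an excited Bethe state with $P=0$. Its quantum numbers are $I^0+n$, where $I^0$ belongs to the ground state and $n$ is a nonzero, nondecreasing integer vector with zero sum. Its excitation energy tends to $|n|^2$ as $c\to0$, and to $|n|^2+2n\cdot I^0$ as $c\to\infty$. These limits differ, since

$$N\,n\cdot I^0=\sum_{i<j}(n_j-n_i)(j-i)>0.$$

Outside a countable set of $c$, the ground-state eigenvalue is therefore simple and is not a threshold. By Lemma 2 it is isolated.

Since $\|A_\infty-A\|\le C|K|$ and $\|B-1\|\le C|K|^{1/2}$, the operator $U_\beta$ has a normalized eigenvector within $C|K|^{1/2}$ of $|0\rangle$. The ground state has weight $1-O(|K|)$ on this eigenvector, which gives Eq. (9). ∎
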